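\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\crs}{\operatorname{cr}}

\begin{document}

\begin{frontmatter}

\title{The strong Hanani--Tutte theorem fails in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong Hanani--Tutte theorem says that a graph is planar if it can be drawn in the plane with every two independent edges crossing an even number of times. Its analogue for the orientable surface of genus $g$ is known to be true for $g=1$ and false for $g\geq 4$. We show that it is false for $g=3$, which leaves the double torus as the only undecided orientable surface. Guided by the classification of binary delta-matroids under handle slides, we replace the cyclic orders of a ribbon graph by tournaments, and show that the resulting objects still have a genus and satisfy Euler's formula. The same method raises the best known separation between genus and $\mathbb{Z}_2$-genus from a factor of $5/4$ to a factor of $2-o(1)$. The odd crossings in our counterexample involve the edges at only three vertices, and we prove that two vertices never suffice. We also answer a question of Schaefer and \v{S}tefankovi\v{c} on $2$-amalgamations.
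\end{abstract}

\begin{keyword}
Hanani--Tutte theorem \sep handle slide \sep ribbon graph \sep tournament \sep $\mathbb{Z}_2$-genus
\MSC[2020] 05C10 \sep 05C62 \sep 05B35
\end{keyword}
\end{frontmatter}

\section{Overview and background}\label{s.1}

Planarity can be detected by counting crossings modulo two. This is the content of the theorem of H.~Hanani~\cite{Ha} and W.~Tutte~\cite{Tu}, and it is a long-standing problem to decide on which other surfaces the same is true. Here we use the handle slide classification of binary delta-matroids as a guide to settling this problem for the orientable surface of genus three.

Let $S_g$ denote the closed orientable surface of genus $g$. In a \emph{drawing} of a graph, edges are simple arcs that pass through no vertex and whose interiors meet in finitely many transverse crossings. Two edges are \emph{independent} if they have no common end. A drawing is \emph{independently even} if every two independent edges cross an even number of times, and a vertex is \emph{even} if every two edges incident with it do so. The \emph{genus} $g(G)$ of a simple graph $G$ is the least $g$ for which $G$ embeds in $S_g$. Its \emph{$\mathbb{Z}_2$-genus} $g_0(G)$ is the least $g$ for which $G$ has an independently even drawing on $S_g$. The \emph{strong Hanani--Tutte theorem holds on $S_g$} if $g_0(G)\leq g$ implies $g(G)\leq g$. We refer the reader to~\cite{MT} for background on graphs in surfaces.

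G.~Cairns and Y.~Nikolayevsky~\cite{CN} showed that an independently even drawing on $S_g$ can be replaced by an embedding provided that every vertex is even. M.~Schaefer and D.~\v{S}tefankovi\v{c}~\cite{SS} conjectured that this proviso can be dropped. The following records what is known about their conjecture.

\begin{proposition}\label{p.known}\leavevmode
\begin{enumerate}
\item The strong Hanani--Tutte theorem holds on $S_0$ \textup{(Hanani~\cite{Ha}, Tutte~\cite{Tu})} and on $S_1$ \textup{(Fulek, Pelsmajer and Schaefer~\cite{FPS})}.
\item It fails on $S_g$ for every $g\geq 4$. Moreover, for each $k\geq1$ there is a graph of genus $5k$ and $\mathbb{Z}_2$-genus at most $4k$ \textup{(Fulek and Kyn\v{c}l~\cite{FK1})}.
\end{enumerate}
\end{proposition}

To our knowledge, the cases $g=2$ and $g=3$ have remained open, and the factor $5/4$ has not been improved. Our main result decides the case $g=3$.

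\begin{theorem}\label{t.1}
There is a simple graph of genus $4$ with an independently even drawing on $S_3$ in which all but three vertices are even. Thus the strong Hanani--Tutte theorem fails on $S_3$.
\end{theorem}

A similar construction shows that allowing even crossings can save almost half of the handles.

\begin{theorem}\label{t.2}
For each $s\geq 1$ there is a simple graph $G$ with $g(G)\geq 6s$ and $g_0(G)\leq 3s+3$.
\end{theorem}

Our starting point is an idea of I.~Moffatt and E.~Mphako-Banda~\cite{MM}. In a ribbon graph, an edge can be slid only over an edge next to it. They observed that on the level of binary delta-matroids this restriction can be lifted, and that the unrestricted slides still lead to the canonical forms from the classification of surfaces. So a symmetric matrix over $GF(2)$ determines a surface even when it comes from no ribbon graph. In Section~\ref{s.2} we apply this to the matrices obtained by replacing the cyclic order at each vertex of a ribbon graph by a tournament. The surface then carries an independently even drawing in place of an embedding. In Section~\ref{s.3} we find the analogue of faces for these objects, and prove Theorems~\ref{t.1} and~\ref{t.2} by exhibiting tournaments that give more faces than any cyclic orders can. In Section~\ref{s.4} we show that the number of exceptional vertices in Theorem~\ref{t.1} cannot be reduced on any orientable surface, and that the $\mathbb{Z}_2$-genus is additive over $2$-amalgamations up to an error of one.

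Our constructions owe much to that of R.~Fulek and J.~Kyn\v{c}l~\cite{FK1}, which also attaches three vertices of degree four to a large grid. We compare the two in Remark~\ref{r.fk}.

\section{Defining the genus of a tournament graph}\label{s.2}

Graphs may have loops and multiple edges unless we call them simple. Each edge consists of two \emph{half-edges} $h$ and $\bar h$, and $H_v$ denotes the set of half-edges at a vertex $v$. For $x\in GF(2)^{E(G)}$, let $x_v\in GF(2)^{H_v}$ be the vector giving each half-edge the value of its edge. A vector is \emph{even} if it has an even number of non-zero entries. We call $x$ a \emph{cycle} if every $x_v$ is even, and write $Z(G)$ for the space of cycles. The orthogonal complement of $Z(G)$ under the dot product is spanned by the vectors $\delta_v$, where $\delta_v$ indicates the non-loop edges at $v$.

\begin{definition}\label{d.1}
A \emph{tournament graph} $(G,T)$ is a graph $G$ together with a tournament on each $H_v$. We record the tournament by the matrix $T_v$ over $GF(2)$ whose $(h,k)$ entry is $1$ exactly when $h\to k$. A vertex is \emph{ordered} if its tournament is transitive, in which case we write $h<k$ for $h\to k$. The \emph{intersection form} of $(G,T)$ is the bilinear form on $Z(G)$ given by
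\[
\Omega_T(x,y)=\sum_{v\in V(G)} x_v^{\top}T_v\,y_v+\sum_{e\in E(G)}x_ey_e .
\]
The \emph{genus} $\gamma(G,T)$ is half the rank of $\Omega_T$.
\end{definition}

If $x_v$ has $w$ non-zero entries, with $w$ even, then $x_v^{\top}T_vx_v=\binom w2\equiv w/2 \pmod 2$. The numbers $w/2$ sum to the number of edges in $x$, so $\Omega_T(x,x)=0$. Thus $\Omega_T$ is alternating and the genus is an integer. Note that vertex-disjoint cycles are orthogonal under $\Omega_T$, and that passing to a subgraph restricts the form.

Consider any drawing of $G$ on $S_g$. At each vertex, cut the cyclic order of the half-edges to get a linear order, and let $R$ be the resulting family of transitive tournaments. Write $[x]\cdot[y]$ for the mod $2$ intersection number of the homology classes of two cycles, and $\crs(e,f)$ for the parity of the number of crossings of $e$ and $f$, with $\crs(e,e)=0$. Then
\begin{equation}\label{e.int}
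[x]\cdot[y]=\Omega_R(x,y)+\sum_{e,f}\crs(e,f)\,x_ey_f .
\end{equation}
To see this, push $y$ to a parallel copy in which, at every vertex, the copy of each half-edge comes just after the original. The copy of an edge changes sides once, which contributes $x_ey_e$. Near a vertex the number of crossings has the parity of $\sum_{h\leq k}x_hy_k$, and the terms with $h=k$ cancel between the two ends of each edge. The remaining crossings give the last sum in~\eqref{e.int}.

\begin{example}\label{ex.1}
A tournament graph in which every vertex is ordered describes an orientable ribbon graph. Apply~\eqref{e.int} to the cellular embedding of each component. There are no crossings and every homology class contains a cycle, so $\gamma(G,T)$ is the usual genus of the ribbon graph.
\end{example}

For a general tournament graph, let $M$ be the matrix of $\Omega_T$ in some basis of $Z(G)$. Its non-singular principal submatrices define an even binary delta-matroid $D(M)$. A \emph{handle slide} of $a$ over $b$ adds the row and column of $b$ to those of $a$, and so replaces the basis cycle $a$ by $a+b$. We use the matrix form of the even case of the classification in~\cite{MM}. As a statement about congruence of matrices it is classical (see~\cite{Al}).

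\begin{lemma}[Moffatt and Mphako-Banda~\cite{MM}]\label{l.mm}
Let $M$ be a symmetric matrix over $GF(2)$ with zero diagonal and rank $2j$. Handle slides and reordering take $M$ to a block diagonal matrix consisting of $j$ blocks $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and some number of blocks $[0]$.
\end{lemma}

The next theorem shows that tournament graphs stand to independently even drawings as ribbon graphs stand to embeddings.

\begin{theorem}\label{t.draw}
Let $G$ be a simple graph.
\begin{enumerate}
\item An independently even drawing of $G$ on $S_g$ gives a tournament graph $(G,T)$ of genus at most $g$ in which each even vertex is ordered, with the cyclic order it has in the drawing.
\item A tournament graph $(G,T)$ of genus $g$ gives an independently even drawing of $G$ on $S_g$ in which each ordered vertex is even.
\end{enumerate}
In particular, $g_0(G)=\min_T\gamma(G,T)$.
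\end{theorem}
\begin{proof}
For the first item, obtain $T$ from $R$ by reversing the arc between two half-edges at a vertex whenever their edges cross an odd number of times. Every such pair of edges has exactly one common end, so~\eqref{e.int} gives $\Omega_T(x,y)=[x]\cdot[y]$. This form has rank at most $2g$.

For the second item, Lemma~\ref{l.mm} gives a linear map $\varphi\colon Z(G)\to H_1(S_g;GF(2))$ with $\varphi(x)\cdot\varphi(y)=\Omega_T(x,y)$. It sends the two basis cycles of each $2\times2$ block to a meridian and longitude of a handle, and the other basis cycles to zero. Draw a maximal spanning forest in a disc, together with the beginnings of all other half-edges, so that $R_v=T_v$ at each ordered vertex. Route each remaining edge so that its fundamental cycle $x$ has class $\varphi(x)$. Here and below, a self-crossing of an edge is removed by the smoothing that keeps the edge connected. This changes neither homology classes nor crossings with other edges.

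Let $K$ be the $E(G)\times E(G)$ matrix of the form $\sum_v x_v^{\top}(T_v+R_v)y_v$. It is symmetric with zero diagonal, and $K(e,f)=0$ unless $e$ and $f$ meet at a vertex that is not ordered. By~\eqref{e.int}, the alternating form $N=\crs+K$ vanishes on $Z(G)\times Z(G)$. By extending a basis of $Z(G)$ to one of $GF(2)^{E(G)}$, we see that $N$ is a sum of matrices $uc^{\top}+cu^{\top}$ in which $c$ is orthogonal to $Z(G)$. Hence it is a sum of matrices $e\delta_v^{\top}+\delta_ve^{\top}$, where we identify an edge $e$ with its unit vector. Pulling a thin finger of the edge $e$ over the vertex $v$ adds exactly this matrix to $\crs$. After doing so for each term we have $\crs=K$, as required.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{t.draw} is a reformulation of Fulek and Kyn\v{c}l's description of the $\mathbb{Z}_2$-genus as a minimum rank~\cite{FK2}, which builds on~\cite{SS} and parallels a result of B.~Mohar~\cite{Mo}. Tournament matrices also appear in~\cite{FK2}, where they give lower bounds. Our reason for placing a tournament at each vertex is that it allows us to speak of faces.
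\end{remark}

\section{Faces and the proofs of Theorems~\ref{t.1} and~\ref{t.2}}\label{s.3}

A tournament graph need not have individual faces. However, the vector space of all $GF(2)$-colourings of the faces of a ribbon graph does have an analogue.

\begin{definition}\label{d.2}
Let $y$ assign an element of $GF(2)$ to each half-edge of $(G,T)$. For a vertex $v$, put $p_v=(y_h)_{h\in H_v}$ and $q_v=(y_{\bar h})_{h\in H_v}$. We call $y$ a \emph{face colouring} if, at every vertex $v$,
\begin{equation}\label{e.face}
p_v+q_v \text{ is even}\qquad\text{and}\qquad p_v+T_v(p_v+q_v)\text{ is a constant vector}.
\end{equation}
We let $f(G,T)$ denote the dimension of the space of face colourings.
\end{definition}

\begin{example}\label{ex.2}
Suppose that $v$ is ordered, with half-edges $1<\dots<d$. Then~\eqref{e.face} is equivalent to the equations $q_i=p_{i-1}$, with indices modulo $d$. (Add consecutive entries of $p+T_v(p+q)$ for $i\geq2$, and use evenness for $i=1$.) Think of $y_h$ as the colour on the side of $h$ facing the next half-edge, and of $y_{\bar h}$ as the colour on its other side. The condition then says that the two sides meeting at each corner of $v$ have the same colour. In particular, for a ribbon graph without isolated vertices, $f(G,T)$ is the number of boundary components.
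\end{example}

The following extends the familiar relation between boundary components and nullity (see~\cite{CL,Mo}).

\begin{lemma}\label{l.euler}
Let $(G,T)$ be a tournament graph with $\kappa$ components and no isolated vertices. Then
\[
|V(G)|-|E(G)|+f(G,T)=2\kappa-2\gamma(G,T).
\]
\end{lemma}
\begin{proof}
Map a face colouring $y$ to the vector $x$ with $x_e=y_h+y_{\bar h}$ for each edge $e=\{h,\bar h\}$. Then $x_v=p_v+q_v$, so $x$ is a cycle. The kernel consists of the colourings that are constant on each component, and has dimension $\kappa$.

We claim that the image is the radical of $\Omega_T$. Given a cycle $x$ and $h\in H_v$, let $t_h$ be the $h$-th entry of $T_vx_v$. For every cycle $z$,
\[
\Omega_T(z,x)=\sum_{e=\{h,\bar h\}}z_e\,(t_h+t_{\bar h}+x_e).
\]
So $x$ lies in the radical if and only if there are constants $c_v$ with $t_h+t_{\bar h}+x_e=c_u+c_v$ for every edge $e=\{h,\bar h\}$ with ends $u$ and $v$. This says precisely that setting $y_h=t_h+c_v$ for $h\in H_v$ gives a face colouring that maps to $x$. By~\eqref{e.face}, every face colouring that maps to $x$ has this form, which proves the claim. The radical has dimension $|E(G)|-|V(G)|+\kappa-2\gamma(G,T)$, and the lemma follows.
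\end{proof}

We will need to prescribe the cyclic order at one vertex. As in~\cite{FK1}, this is done with a grid. Let $H$ be a connected graph with a vertex $o$ whose half-edges are ordered $h_1<\dots<h_n$, where $n\geq 3$. For $t\geq1$, let $H[t]$ be obtained by replacing $o$ with the cylindrical grid consisting of $3t$ concentric $n$-cycles joined by $n$ radial paths. The half-edges $h_1,\dots,h_n$ are attached, in order, to the $n$ vertices of the outermost cycle.

\begin{lemma}\label{l.grid}\leavevmode
\begin{enumerate}
\item Each tournament graph on $H$ with the given order at $o$ gives a tournament graph on $H[t]$ of the same genus. The vertices of the grid are ordered and the other tournaments are unchanged.
\item If every orientable ribbon graph on $H$ with the given cyclic order at $o$ has genus at least $t$, then $g(H[t])\geq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, order the grid vertices as in the plane embedding in which $h_1,\dots,h_n$ point outwards. By Example~\ref{ex.2}, the conditions~\eqref{e.face} at these vertices say that the colour is constant around each bounded face of the grid, and along each stretch of the outer boundary from one $h_i$ to the next. The latter conditions are those at $o$. Hence $f$ increases by the number of bounded faces. So does $|E|-|V|$, and Lemma~\ref{l.euler} shows that the genus is unchanged.

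For the second item, suppose that some orientable ribbon graph on $H[t]$ has genus less than $t$. The grid contains $t$ disjoint bands, each induced by three consecutive concentric cycles. Their cycle spaces are mutually orthogonal, so some band has genus zero. A band is $3$-connected, so by Whitney's theorem its cyclic orders are those of the plane embedding above or of its mirror image. By reversing all cyclic orders if necessary, we may assume the former.

Delete all of the grid except the middle cycle of this band and the $n$ radial paths leading outwards from it. These paths leave the cycle on the same side and in the given order. Delete one edge of the cycle, and contract the remaining edges of the grid. The result is a ribbon graph on $H$ of genus less than $t$ with the given cyclic order at $o$, which is a contradiction.
\end{proof}

We are now in a position to construct the counterexample.

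\begin{proof}[Proof of Theorem~\ref{t.1}]
Let $H$ have vertices $o,a,b,c$. There is a loop at $o$ with half-edges $\ell$ and $\bar\ell$, and, for $1\leq i\leq 4$, there are edges $a_i$, $b_i$ and $c_i$ joining $o$ to $a$, $b$ and $c$, respectively. The order at $o$ is
\[
\ell,\ a_1,b_1,c_1,\ a_2,b_2,c_2,\ \bar\ell,\ a_3,b_3,c_3,\ a_4,b_4,c_4 .
\]
Our graph is $G=H[4]$, which is simple and has $14\cdot12+3=171$ vertices. As $H$ has $4$ vertices and $13$ edges, Lemma~\ref{l.euler} gives
\begin{equation}\label{e.eleven}
2\gamma(H,T)=11-f(H,T).
\end{equation}

We first show that $g(G)=4$. Give $a$, $b$ and $c$ arbitrary cyclic orders $\sigma_a$, $\sigma_b$ and $\sigma_c$, regarded as $4$-cycles on $\{1,2,3,4\}$. A boundary walk arriving at $o$ along $a_i$ leaves along $b_i$, and one arriving along $b_i$ leaves along $c_i$. One arriving along $c_i$ leaves along $a_{\pi(i)}$, where $\pi=(1\,2)(3\,4)$, having first traversed the loop if $i$ is even. The boundary components therefore correspond to the cycles of the permutation $\pi\sigma_c\sigma_b\sigma_a$. There are at most four of these, so by~\eqref{e.eleven} the genus is at least $4$. Taking $\sigma_b=\sigma_a^{-1}$ and $\sigma_c=(1\,2\,3\,4)$ gives three cycles and genus exactly $4$. By Lemma~\ref{l.grid}, $g(G)=4$.

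Now give each of $a$, $b$ and $c$ the tournament with matrix
\[
Q=\begin{bmatrix}0&1&1&1\\0&0&1&0\\0&0&0&1\\0&1&0&0\end{bmatrix}.
\]
Let $\one$ be the all-ones vector, and put
\[
w_0=(1,1,0,0)^{\top},\qquad w_1=(1,0,0,1)^{\top},\qquad w_2=(1,0,1,0)^{\top},
\]
with indices modulo $3$. Then
\[
Q\one=\one,\qquad Qw_j=w_{j+1},\qquad w_0+w_1+w_2=\one .
\]
Call a pair $(p,q)$ \emph{good} if $p+q$ is even and $p+Q(p+q)$ is constant. The pair $(0,0)$ is good. So is each $(w_j,w_{j+1})$, since $w_j+Q(w_j+w_{j+1})=\one$. Adding $\one$ to either member of a good pair gives another good pair.

By Example~\ref{ex.2}, a colouring that satisfies~\eqref{e.face} at $o$ is specified by three arbitrary vectors $p_a,p_b,p_c\in GF(2)^4$. Their $i$-th entries are the colours of the corners at $o$ just before $a_i$, $b_i$ and $c_i$, respectively. The corners just after these edges have colours
\[
q_a=p_b,\qquad q_b=p_c,\qquad q_c=\pi p_a ,
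\]
where $\pi$ acts by permuting coordinates. So we have a face colouring exactly when $(p_a,p_b)$, $(p_b,p_c)$ and $(p_c,\pi p_a)$ are all good. Observe that
\[
\pi w_0=w_0,\qquad \pi w_1=w_1+\one,\qquad \pi w_2=w_2+\one .
\]
We may therefore take $(p_a,p_b,p_c)$ to be $(0,0,0)$ or any of the three triples $(w_j,w_{j+1},w_{j+2})$, and then add $\one$ to any of its members. This gives $4\cdot 8=32$ distinct face colourings. Hence $f(H,T)\geq5$, and $\gamma(H,T)\leq 3$ by~\eqref{e.eleven}. By Lemma~\ref{l.grid} and Theorem~\ref{t.draw}, $G$ has an independently even drawing on $S_3$ in which every vertex other than $a$, $b$ and $c$ is even.
\end{proof}

\begin{remark}\label{r.fk}
The counterexample in~\cite{FK1} is built on a toroidal drawing of $K_{3,4}$ in which the four vertices of degree three all have the same cyclic order. In our terms, this is the computation above with $\pi$ replaced by the identity. Three further handles are then used to keep the four cyclic orders in step. We save a handle because $(1\,2)(3\,4)$ acts trivially on even vectors modulo $\one$. The four vertices can thus be merged in pairs without losing any face colourings.
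\end{remark}

In the proof above, some face colourings are supported on the corners between just two of $a$, $b$ and $c$. No boundary component can behave like this. To prove Theorem~\ref{t.2} we choose tournaments that have many such colourings.

\begin{proof}[Proof of Theorem~\ref{t.2}]
Let $k=2s+1$. Let $H$ have vertices $o,v_1,\dots,v_k$, with seven edges from $o$ to each $v_i$. Order the edges at $o$ so that their other ends read $v_1,\dots,v_k$ seven times over, and index the edges at each $v_i$ by $\mathbb{Z}/7\mathbb{Z}$ according to the round in which they occur. Lemma~\ref{l.euler} gives
\[
2\gamma(H,T)=7k-(k+1)+2-f(H,T)=12s+7-f(H,T).
\]
In an orientable ribbon graph with this order at $o$, every boundary walk visits $v_1,\dots,v_k$ in turn, and so uses one of the seven corners at $v_1$. Hence $f\leq7$, and the genus is at least $6s$.

Now let $S$ be the $7\times7$ cyclic shift matrix, and let $P=S+S^2+S^4$ be the matrix of the Paley tournament. Over $GF(2)$ we have $P^2=P$. The matrix $P$ preserves the $6$-dimensional space $U$ of even vectors, and on this space $P^{\top}=P+I$. It follows that
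\[
U=(U\cap\ker P)\oplus(U\cap\ker P^{\top}).
\]
Give $v_i$ the tournament $T_i=P$ if $i$ is odd, and $T_i=P^{\top}$ if $i$ is even.

Fix $i$ with $1\leq i\leq 2s$, and let $w\in U\cap\ker T_i$. Colour by $w$ the seven corners at $o$ that lie between an edge to $v_i$ and an edge to $v_{i+1}$, and colour all other corners at $o$ by zero. At $v_i$ we have $(p,q)=(0,w)$, and $T_iw=0$. At $v_{i+1}$ we have $(p,q)=(w,0)$, and $w+T_{i+1}w=T_iw=0$. So this is a face colouring. Different values of $i$ give colourings with disjoint supports, and each two consecutive values contribute six dimensions. Thus $f(H,T)\geq 6s$, and $\gamma(H,T)\leq 3s+3$. By Lemma~\ref{l.grid} and Theorem~\ref{t.draw}, the simple graph $G=H[6s]$ has the required properties.
\end{proof}

\section{Changing the tournaments at two vertices}\label{s.4}

Our counterexample needs three vertices that are not even. We now examine what can be done with two. The first result extends the theorem of Cairns and Nikolayevsky~\cite{CN}, and Theorem~\ref{t.1} shows that the number two in it is best possible.

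\begin{theorem}\label{t.two}
If a simple graph has an independently even drawing on $S_g$ in which all but at most two vertices are even, then it embeds in $S_g$ with the same cyclic orders at the even vertices.
\end{theorem}
\begin{proof}
Let $(G,T)$ be a tournament graph in which every vertex outside a set $X$ is ordered, where $|X|\leq2$. By Theorem~\ref{t.draw} and Example~\ref{ex.1}, it suffices to show that the tournaments at $X$ can be replaced by transitive ones without increasing the genus. We use induction on the number of edges. We may discard isolated vertices and assume that $X\neq\emptyset$.

Starting from a half-edge $h$ at a vertex of $X$, traverse its edge, and at each vertex outside $X$ leave by the next half-edge in the cyclic order. Let $\lambda(h)$ be the half-edge by which this walk first returns to $X$. Then $\lambda$ permutes the half-edges at $X$. By Example~\ref{ex.2}, the conditions~\eqref{e.face} outside $X$ say that the colour is constant along each of these walks, so that $y_{\bar h}=y_{\lambda(h)}$, and along each closed boundary walk that avoids $X$. There are three cases. In the first two, $e$ denotes the edge of $h$.

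\smallskip
\noindent\underline{Case 1:} Suppose that $\lambda(h)=h$ for some $h$. Whatever the tournaments at $X$ are, every face colouring has $y_h=y_{\bar h}$. By the proof of Lemma~\ref{l.euler}, the radical of the intersection form then lies in $Z(G-e)$. If $e$ is not a bridge, $Z(G-e)$ is a hyperplane containing the radical, so deleting $e$ lowers the genus by exactly one. If $e$ is a bridge, deleting it does not change the genus. Neither statement depends on the tournaments at $X$. We may therefore apply induction to $G-e$ and reinsert $h$ anywhere.

\smallskip
\noindent\underline{Case 2:} Suppose that $h$ and $\lambda(h)$ are distinct half-edges at the same vertex. Apply induction to $G-e$, and reinsert $e$ with $h$ immediately after $\lambda(h)$. (If $\lambda(h)=\bar h$, insert the two ends of the loop consecutively. Otherwise $\bar h$ is at a vertex outside $X$ and returns to its old position.) The walk from $h$ now closes up to a boundary walk that uses $e$ exactly once. It gives a cycle in the radical which, together with $Z(G-e)$, spans $Z(G)$. So reinserting $e$ does not change the genus.

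\smallskip
\noindent\underline{Case 3:} Otherwise $X=\{u,v\}$ and $\lambda$ exchanges $H_u$ with $H_v$. Let $d$ be the common degree of $u$ and $v$, and let $m$ be the number of closed boundary walks that avoid $X$. A face colouring is determined by its values on these walks together with $(p_u,q_u)$. The solutions of~\eqref{e.face} at $u$ form a space of dimension $d$, so $f(G,T)\leq m+d$.

If we give $u$ and $v$ cyclic orders $\sigma$ and $\tau$, the boundary components meeting $X$ correspond to the cycles of the permutation
\[
\sigma\lambda\tau\lambda=\sigma\,(\lambda\tau\lambda^{-1})\,\lambda^2
\]
of $H_u$. Every even permutation of $d$ points is a product of two $d$-cycles (see~\cite{Be}). We can therefore choose $\sigma$ and $\tau$ so that this permutation is the identity or a transposition, and obtain at least $m+d-1$ boundary components. By Lemma~\ref{l.euler} their number has the same parity as $f(G,T)$, so it is at least $f(G,T)$. Hence the genus has not increased.
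\end{proof}

A simple graph $G$ is a \emph{$2$-amalgamation} of $G_1$ and $G_2$ if $G=G_1\cup G_2$ and these subgraphs have exactly two common vertices. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} asked whether the $\mathbb{Z}_2$-genus, like the genus, is then additive up to an error of one. Fulek and Kyn\v{c}l~\cite{FK2} proved that $g_0(G)\leq g_0(G_1)+g_0(G_2)+1$, and gave a lower bound whose error grows with the number of components left after deleting the two vertices. We can remove this dependence. For subspaces $A$ and $B$ of a space carrying an alternating form, let $\rho(A,B)$ denote the rank of the form on $A\times B$.

\begin{lemma}\label{l.mu}
Let $\Omega$ be an alternating form on a finite-dimensional space $Z$ over $GF(2)$. Let $A$ and $B$ be subspaces, let $C=A\cap B$, and put
\[
\mu=\rho(A,B)-\rho(A,C)-\rho(B,C)+2\rho(Z,C).
\]
As $\Phi$ and $\Psi$ range over the alternating forms whose radicals contain $A$ and $B$, respectively, the least rank of $\Omega+\Phi+\Psi$ is $2\lceil\mu/2\rceil$.
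\end{lemma}
\begin{proof}
Adding $\Phi+\Psi$ does not change the form on $A\times B$ or on $Z\times C$. A maximal non-degenerate subspace of $C$ splits off as an orthogonal summand, and removing it lowers both $\mu$ and the rank by its dimension, which is even. So we may assume that $\Omega$ vanishes on $C\times C$. The rank of $\Omega+\Phi+\Psi$ is then $2\rho(Z,C)$ plus its rank on $C^{\perp}$.

Let $A'=A\cap C^{\perp}$, $B'=B\cap C^{\perp}$ and $r=\rho(A',B')$. In bases adapted to $C\subseteq A'\subseteq A$ and $C\subseteq B'\subseteq B$, the form on $A\times B$ has matrix
\[
\begin{bmatrix}0&0&M_1\\0&M_2&*\\M_3&*&*\end{bmatrix},
\]
where $M_1$ has independent columns and $M_3$ has independent rows. Thus $\rho(A,B)=\rho(B,C)+r+\rho(A,C)$, and $\mu=r+2\rho(Z,C)$. The rank on $C^{\perp}$ is even and at least $r$, so it remains to show that it can be made at most $2\lceil r/2\rceil$.

Extend a basis of $C$ by vectors $a_i$ to a basis of $A'$, and by vectors $b_j$ to a basis of $B'$, so that $\Omega(a_i,b_j)=1$ exactly when $i=j\leq r$. Complete these to a basis of $C^{\perp}$. Alternating forms on $C^{\perp}/A'$ and $C^{\perp}/B'$ extend to $Z/A$ and $Z/B$. Hence, by choosing $\Phi$ and $\Psi$, we can obtain any alternating form on $C^{\perp}/C$ that has the given values on the pairs $(a_i,b_j)$. Take a non-degenerate alternating space of dimension $2\lceil r/2\rceil$. Map $a_1,\dots,a_r$ to independent vectors in it, map $b_1,\dots,b_r$ to vectors dual to these, and map the other basis vectors to zero. Pulling back gives a form of the required kind.
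\end{proof}

\begin{theorem}\label{t.amal}
If $G$ is a $2$-amalgamation of $G_1$ and $G_2$, then $|g_0(G)-g_0(G_1)-g_0(G_2)|\leq1$.
\end{theorem}
\begin{proof}
In view of the upper bound from~\cite{FK2}, we need only bound $g_0(G)$ from below. Let $u$ and $v$ be the common vertices, and choose $T$ with $\gamma(G,T)=g_0(G)$. Let $A_i$ and $B_i$ consist of the cycles of $G_i$ that avoid $u$ and $v$, respectively, and let $\mu_i$ be the number that Lemma~\ref{l.mu} assigns to $(Z(G_i),A_i,B_i)$. Reversing arcs at $u$ adds $x_u^{\top}Ny_u$ to the intersection form of $G_i$, where $N$ is an arbitrary alternating matrix. In this way we can add any alternating form whose radical contains $A_i$, and similarly at $v$. By Theorem~\ref{t.draw} and Lemma~\ref{l.mu}, $2g_0(G_i)\leq\mu_i+1$.

Now apply Lemma~\ref{l.mu} to $Z(G_1)\oplus Z(G_2)\subseteq Z(G)$, with $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$. For $i\neq j$, the cycles in $A_i$ are vertex-disjoint from those in $B_j$, and the cycles in $A_i\cap B_i$ are vertex-disjoint from all cycles of $G_j$. Each of the four ranks that define $\mu$ is therefore additive, and $\mu=\mu_1+\mu_2$. Hence
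\[
2g_0(G)\geq\mu_1+\mu_2\geq 2g_0(G_1)+2g_0(G_2)-2. \qedhere
\]
\end{proof}

We end with two questions that we have not been able to answer. Theorem~\ref{t.2} shows that a bound of the form $g(G)\leq c\,g_0(G)$ requires $c\geq2$. Does it hold with $c=2$? Finally, Proposition~\ref{p.known} and Theorem~\ref{t.1} decide every orientable surface but one. Does the strong Hanani--Tutte theorem hold on $S_2$?

\end{document}
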